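\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\p{\mathbb{P}}
\newcommand\fa{\mathfrak{a}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}
\newcommand\inte{\operatorname{int}}

\begin{document}

\title[Large deviations of the spectral radius]{Random matrix products: Large deviations of the spectral radius and a rank-one dichotomy}
\author{Claude}
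\date{Autonomous unpublished manuscript}

\begin{abstract}
Sert proved that the singular values of a Zariski-dense random matrix product satisfy a large deviation principle, and conjectured the same for the moduli of the eigenvalues. Boulanger, Mathieu, Sert and Sisto confirmed this in rank one. We show that the conjecture is false in every semisimple real algebraic group of rank at least two. Each such group carries a finitely supported Zariski-dense measure, with an atom at the identity, whose Jordan projection satisfies no large deviation principle at all, even along an arithmetic progression of times. In $\SL_d(\R)$ with $d\geq4$, this already happens for the spectral radius. In the opposite direction, we prove that for every compactly supported Zariski-dense measure, the conjectured estimates hold on the set where the rate function is below a positive threshold.
\end{abstract}

\maketitle

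\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu$ be a compactly supported probability measure on $\SL_d(\R)$, let $X_1,X_2,\ldots$ be independent random matrices with law $\mu$, and put $R_n=X_1\cdots X_n$. The size of $R_n$ can be measured by its norm $\|R_n\|$ or by its spectral radius $\rho(R_n)$. The two grow at the same exponential rate: by \cite{FK} and \cite{AS-radius}, almost surely
\begin{equation}\label{eq.lln}
\lim_{n\to\infty}\frac1n\ln\|R_n\|=\lim_{n\to\infty}\frac1n\ln\rho(R_n)=\ell(\mu),
\end{equation}
where $\ell(\mu)$ is the top Lyapunov exponent. This article is about the probability of deviating from \eqref{eq.lln}.

Let $(Z_n)$ be random variables in a finite-dimensional real vector space, and let $\mathcal N=\{n_1<n_2<\cdots\}\subseteq\N$. We say that $(Z_n)$ satisfies a \emph{large deviation principle} (LDP) along $\mathcal N$ if there is a lower semicontinuous \emph{rate function} $I$, with values in $[0,\infty]$, such that for every Borel set $B$
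\begin{equation}\label{eq.ldp}
-\inf_{\inte B}I\leq\liminf_{n\in\mathcal N}\frac1n\ln\p(Z_n\in B)\leq\limsup_{n\in\mathcal N}\frac1n\ln\p(Z_n\in B)\leq-\inf_{\overline B}I.
\end{equation}
When $\mathcal N$ is not mentioned, it is $\N$. We call a measure on an algebraic group \emph{Zariski-dense} if its support generates a Zariski-dense semigroup.

Deviations of the norm are well understood. Sert \cite{Sert} proved that for a Zariski-dense measure, $\frac1n\ln\|R_n\|$ satisfies an LDP with a convex rate function; see Corso \cite{Corso} for recent extensions. Aoun and Sert \cite{AS} obtained subgaussian concentration inequalities for the norm and for the displacement of random walks on hyperbolic spaces, and deduced global lower bounds for the rate functions.

The spectral radius is harder to study, because it is not submultiplicative and one more factor can change it exponentially. For Zariski-dense measures it obeys the same central limit theorem as the norm, and its deviations are exponentially rare \cite{BQ}; see also \cite{XGL}. Sert conjectured that it also satisfies an LDP, with the rate function of the norm, and more generally that this holds for the vector of all eigenvalue moduli \cite[Conjecture 6.2]{Sert}. Boulanger, Mathieu, Sert and Sisto \cite{BMSS} proved an LDP for the translation length of random walks on hyperbolic spaces, which gives the conjecture for finitely supported measures on groups of rank one.

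We show that rank one is the exact range of validity of this conjecture. What fails in higher rank is not only the equality of two rate functions, but the existence of an LDP.

\subsection{Failure of the LDP for the spectral radius}
Say that $\mathcal N$ has \emph{bounded ratios} if $\sup_k n_{k+1}/n_k<\infty$. Arithmetic progressions, the primes and the powers of two are examples.

\begin{theorem}\label{thm.radius}
For every $d\geq4$, there are finitely supported Zariski-dense probability measures $\mu$ and $\mu'$ on $\SL_d(\R)$, both with an atom at the identity, such that the following hold.
\begin{enumerate}
\item For the walk driven by $\mu$, the sequence $\frac1n\ln\rho(R_n)$ does not satisfy an LDP along any set with bounded ratios.
\item The measure $\mu'$ is supported on $\SL_d(\Q)$. For the walk driven by $\mu'$, the sequence $\frac1n\ln\rho(R_n)$ does not satisfy an LDP with a convex rate function along any infinite set.
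\end{enumerate}
\end{theorem}

\begin{remark}
1. The atom at the identity shows that the failure is not caused by periodicity of the walk.\\[2pt]
2. A uniformly bounded sequence of random variables always satisfies an LDP along some infinite set, so (1) cannot hold for all $\mathcal N$. By (2), it can happen that none of the rate functions obtained in this way is that of the norm.\\[2pt]
3. For the measure $\mu$, there is also $s>0$ such that $\frac1n\ln\E[\rho(R_n)^{-s}]$ does not converge (Remark \ref{rk.moments}).
\end{remark}

The support of $\mu$ contains a matrix whose entries are chosen for their Diophantine properties. If periodicity is allowed, integer matrices suffice and the proof is much shorter.

\begin{proposition}\label{prop.integer}
There is a finitely supported Zariski-dense probability measure on $\SL_2\times\SL_2$, with support in $\SL_2(\Z)\times\SL_2(\Z)$, such that for the action on $\R^2\otimes\R^2$ the sequence $\frac1n\ln\rho(R_n)$ does not satisfy an LDP.
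\end{proposition}

\subsection{A dichotomy for semisimple groups}
In what follows, a \emph{semisimple group} is the group $G$ of real points of a connected semisimple linear algebraic group defined over $\R$. Let $\fa$ be a Cartan subspace, so that $\dim\fa$ is the real rank of $G$, and let $\kappa,\lambda:G\to\fa^+$ be the Cartan and Jordan projections. In $\SL_d(\R)$, they list in decreasing order the logarithms of the singular values and of the moduli of the eigenvalues. If $\mu$ is compactly supported and Zariski-dense, then by \cite{Sert} the sequence $\frac1n\kappa(R_n)$ satisfies an LDP with a convex rate function $I_\mu$ that has compact sublevel sets. Sert's conjecture asserts that $\frac1n\lambda(R_n)$ does too.

\begin{theorem}\label{thm.dichotomy}
For a non-compact semisimple group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The real rank of $G$ is one.
\item[(b)] For every finitely supported Zariski-dense $\mu$, the sequence $\frac1n\lambda(R_n)$ satisfies an LDP with rate function $I_\mu$.
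\item[(c)] For every finitely supported Zariski-dense $\mu$, the sequence $\frac1n\lambda(R_n)$ satisfies an LDP.
\end{enumerate}
More precisely, if the rank is at least two, then $G$ carries finitely supported Zariski-dense measures $\mu$ and $\mu'$, with an atom at the identity, such that $\frac1n\lambda(R_n)$ satisfies no LDP along a set with bounded ratios under $\mu$, and no LDP with a convex rate function along an infinite set under $\mu'$.
\end{theorem}

The implication (a)$\Rightarrow$(b) is due to \cite{BMSS}. Our contribution is the last sentence, which covers in particular $\SL_3(\R)$.

\subsection{Deviations of small cost}
The conjecture does hold for events that are not too unlikely. For $1\leq t\leq n$, let $R_n^{(t)}=X_t\cdots X_nX_1\cdots X_{t-1}$. This matrix has the same law as $R_n$ and is conjugate to it.

\begin{theorem}\label{thm.local}
Let $\mu$ be a compactly supported Zariski-dense probability measure on a non-compact semisimple group. There are $c,C>0$ such that for every $n\geq1$
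\begin{equation}\label{eq.cut}
\p\Big(\min_{1\leq t\leq n}\|\kappa(R_n^{(t)})-\lambda(R_n)\|>C\Big)\leq Ce^{-cn}.
\end{equation}
Moreover, for every Borel set $B\subseteq\fa$, the probabilities $p_n=\p(\frac1n\lambda(R_n)\in B)$ satisfy
\begin{equation}\label{eq.local}
-\inf_{\inte B}I_\mu\leq\liminf_{n\to\infty}\frac{\ln p_n}n\leq\limsup_{n\to\infty}\frac{\ln p_n}n\leq-\min\Big\{c,\inf_{\overline B}I_\mu\Big\}.
\end{equation}
\end{theorem}

The lower bound in \eqref{eq.local} follows a standard argument that goes back to \cite{AMS,Benoist}. Cyclic permutations are the tool used in \cite{BMSS} in rank one. Theorem \ref{thm.dichotomy} shows that the threshold $c$ cannot be removed.

\subsection{Idea of the construction}
The spectral radius of a word depends only on the word written around a circle. In rank one the circle can always be cut at a point that no long cancellation crosses. Two simple roots provide two independent kinds of cancellation, and these can overlap so as to cover the whole circle. Each cancellation imposes an equation between two letters. On a line the equations are independent, and each has its price in probability. On a circle they can close up into cycles, and then one equation per cycle is either redundant or contradictory. We control which of the two happens, at each scale, through the digits of one real number.

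Products of free groups and piecewise affine maps have long been used as memory devices, for instance by Mihailova \cite{Mihailova} and Moore \cite{Moore}. Our estimates for products of nearly rank-one matrices are of the type found in \cite{AMS,Benoist}.

We leave two cases open: symmetric measures, and the spectral radius alone in dimension $d=3$.

\subsection*{Organization}
Section \ref{sec.integer} proves Proposition \ref{prop.integer} and serves as a model for the sequel. In Section \ref{sec.words}, we build an alphabet in any group of higher rank and estimate the spectral radius of every word (Proposition \ref{prop.radius}). In Section \ref{sec.failure}, we count words and deduce Theorems \ref{thm.radius} and \ref{thm.dichotomy}. Section \ref{sec.local} contains the proof of Theorem \ref{thm.local}.

\section{An example with integer matrices}\label{sec.integer}

We disprove LDPs by means of the following consequence of \eqref{eq.ldp}: if a closed set $F$ is contained in an open set $O$, then
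\begin{equation}\label{eq.test}
\limsup_{n\in\mathcal N}\frac1n\ln\p(Z_n\in F)\leq\liminf_{n\in\mathcal N}\frac1n\ln\p(Z_n\in O).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.integer}]
Let $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and write $\bar g=\sigma g\sigma^{-1}$. Fix $N$ with $2N>27^8$. Choose $N$ hyperbolic elements of $\SL_2(\Z)$ whose fixed points, together with their images under $\sigma$, are $4N$ distinct points of the projective line. Let $\mathcal A$ consist of large powers of these elements and of their conjugates by $\sigma$. Then $a\mapsto\bar a$ is an involution of $\mathcal A$ without fixed points, and $\mathcal A$ freely generates a Schottky group. In particular there is $c>0$ such that $\ln\rho(g)\geq c|g|$ on this group, where $|g|$ is the cyclically reduced length.

Let $\nu$ be the uniform measure on the $4N+1$ elements
\[
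(1,1),\qquad T_a=(a^{-1},a),\qquad S_a=(\bar a,a^{-1})\qquad(a\in\mathcal A),
\]
and let $\mu$ be its right translate by $(\sigma,\sigma)$. The Zariski closure of the semigroup generated by the support of $\mu$ is a group. It projects onto both factors and contains the element $T_aS_a=(a^{-1}\bar a,1)$ of infinite order, so it is $\SL_2\times\SL_2$. As $\nu$ is invariant under conjugation by $(\sigma,\sigma)$, the matrix $R_n$ has the law of $R'_n(\sigma,\sigma)^n$, where $R'_n$ is the walk driven by $\nu$.

Suppose that $n=2L+1$. For $a_1,\ldots,a_L\in\mathcal A$ and $w=a_L\cdots a_1$, we have
\[
T_{a_1}\cdots T_{a_L}S_{a_L}\cdots S_{a_1}\cdot(1,1)\cdot(\sigma,\sigma)^n=\pm(w^{-1}\sigma w,\sigma),
\]
which has finite order. Hence
\begin{equation}\label{eq.odd}
\p(\ln\rho(R_n)=0)\geq(2N)^{(n-1)/2}(4N+1)^{-n}\qquad(n\text{ odd}).
\end{equation}

Suppose that $n$ is even, and consider a word of length $n$ in the support of $\nu$ whose product $(g,g')$ satisfies $\ln(\rho(g)\rho(g'))<cn/4$. Then $D=|g|+|g'|<n/4$. Reduce each coordinate cyclically, and join two positions by an edge whenever their symbols are cancelled against each other. Each coordinate gives a non-crossing partial matching of $\{1,\ldots,n\}$, and there are at most $3^n$ such matchings. Every edge joins some $T_a$ to some $S_b$. It imposes $a=\bar b$ if it comes from the first coordinate, and $a=b$ otherwise. So there are no double edges. The graph on the letters other than $(1,1)$ is therefore a union of $D/2$ paths and of cycles with at least four vertices, and it has at most $3n/8$ components. Once the graph and the types $(1,1),T,S$ of the letters are given, one label per component determines the word. Thus
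\begin{equation}\label{eq.even}
\p(\ln\rho(R_n)<cn/4)\leq27^n(2N)^{3n/8}(4N+1)^{-n}\qquad(n\text{ even}).
\end{equation}
Since $(2N)^{1/8}>27$, the bounds \eqref{eq.odd} and \eqref{eq.even} contradict \eqref{eq.test}.
\end{proof}

\section{The spectral radius of words with two kinds of cancellation}\label{sec.words}

A group such as $\SL_3(\R)$ does not contain two commuting copies of $\SL_2(\R)$. However, for distinct simple roots $\alpha$ and $\beta$, the root groups of $\alpha$ and $-\beta$ commute. We show in this section that this is enough.

\subsection{Setting}\label{subsec.setting}
Let $H$ be a semisimple group with Cartan subspace $\fa$ and set of simple restricted roots $\Pi$. For $\gamma\in\Pi$, let $\gamma^\vee\in\fa$ be the coroot, so that $\gamma(\gamma^\vee)=2$ and $\gamma'(\gamma^\vee)\leq0$ for $\gamma'\in\Pi\setminus\{\gamma\}$. In $\SL_2(\R)$, write
\[
u^+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad u^-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad\delta(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
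\]
There is a homomorphism $\varphi_\gamma:\SL_2(\R)\to H$ such that $\varphi_\gamma(\delta(e^s))=\exp(s\gamma^\vee)$ and $u_\gamma^\pm(x):=\varphi_\gamma(u^\pm(x))$ lies in $\exp(\mathfrak h_{\pm\gamma})$. Its image commutes with $\exp(\ker\gamma)$. If $\gamma\neq\gamma'$ are simple, then $\gamma-\gamma'$ is not a root, so $u^+_\gamma$ commutes with $u^-_{\gamma'}$.

We fix distinct $\alpha,\beta\in\Pi$ and a real algebraic representation $V$ of $H$ that has a restricted weight $\chi$ with the following properties.
\begin{enumerate}
\item[(V1)] The weight $\chi$ has multiplicity one, and every other weight is obtained from $\chi$ by subtracting a non-negative real combination of simple roots.
\item[(V2)] The integers $\chi(\alpha^\vee)$ and $\chi(\beta^\vee)$ are positive.
\end{enumerate}
Let $v_0$ span the weight space of $\chi$, and let $f_0\in V^*$ vanish on the other weight spaces and satisfy $f_0(v_0)=1$. Then $u_\gamma^+(x)v_0=v_0$ and $f_0u^-_\gamma(x)=f_0$. Since the weights sum to zero, $\chi\geq0$ on $\fa^+$. Spectral radii are taken in $V$.

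We will use two instances of this setting.

\smallskip
\noindent\textbullet\ Let $H=\SL_2(\R)\times\SL_2(\R)$ act on $V=(\R^2\otimes\R^2)\oplus\R^{d-4}$, trivially on the last summand, and let $\chi=(\alpha+\beta)/2$.

\smallskip
\noindent\textbullet\ Let $H=G$ be any semisimple group. For each $\gamma\in\Pi$ there is an irreducible representation whose highest weight $\chi_\gamma$ has multiplicity one and is a positive multiple of the fundamental weight of $\gamma$ (see \cite[Chapter 6]{BQ}). Let $V_G$ be the irreducible component of their tensor product with highest weight $\chi=\sum_\gamma\chi_\gamma$. It satisfies (V1), and (V2) holds for any two simple roots. For a suitable Euclidean norm, the singular values of $g$ in $V_G$ are the numbers $e^{\omega(\kappa(g))}$, where $\omega$ runs over the weights, and
\begin{equation}\label{eq.chi}
\ln\rho(g)=\chi(\lambda(g)).
\end{equation}

\subsection{The alphabet}
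The construction depends on an integer $N\geq2$, a sequence $e=(e_j)_{j\geq1}$ in $\{0,1\}$, and a large integer $Y$. The symbol $o(1)$ denotes a quantity that tends to zero as $Y\to\infty$ with $N$ fixed, uniformly in $e$ and in the word under consideration. For $X\in\fa$, we write $Y^X=\exp((\ln Y)X)$.

For $b\in\{1,\ldots,N\}$, set
\[
x_b=-1-Y^{-2}+bY^{-3}+Y^{-4},\qquad x'_b=-1+bY^{-1},
\]
and define elements of $\SL_2(\R)$ by
\[
p_b=\delta(Y^2)u^+(x_b),\qquad q_b=u^-(x'_b)\delta(Y^2),\qquad k(w)=\begin{pmatrix}Yw&-Y^{-1}\\Y&0\end{pmatrix}.
\]
We encode the sequence $e$ in the number $z=\sum_{j\geq1}e_jY^{-4(j-1)}$.

Define $A_\alpha,Z_\alpha,Z'_\alpha\in\fa$ by
\begin{gather*}
\beta(A_\alpha)=0,\qquad\gamma(A_\alpha)=4\quad(\gamma\in\Pi\setminus\{\beta\}),\qquad Z_\alpha=A_\alpha-2\alpha^\vee,\\
\alpha(Z'_\alpha)=0,\qquad\gamma(Z'_\alpha)=2-2\gamma(\alpha^\vee)\quad(\gamma\in\Pi\setminus\{\alpha\}),
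\end{gather*}
and define $A_\beta,Z_\beta,Z'_\beta$ by exchanging $\alpha$ and $\beta$. All six vectors lie in $\fa^+$, and $Y^{Z_\gamma}$ and $Y^{Z'_\gamma}$ commute with the image of $\varphi_\gamma$. For $\gamma\in\{\alpha,\beta\}$, put
\[
p_b^\gamma=\varphi_\gamma(p_b)Y^{Z_\gamma}=Y^{A_\gamma}u_\gamma^+(x_b),\qquad q_b^\gamma=\varphi_\gamma(q_b)Y^{Z_\gamma}=u_\gamma^-(x'_b)Y^{A_\gamma}.
\]
For all $b$ and $b'$,
\begin{equation}\label{eq.commute}
p^\alpha_b\text{ commutes with }q^\beta_{b'},\qquad\text{and}\qquad p^\beta_b\text{ commutes with }q^\alpha_{b'}.
\end{equation}

The alphabet consists of the $2N$ \emph{labelled letters}
\[
T_b=q_b^\beta p_b^\alpha,\qquad S_b=q_b^\alpha p_b^\beta\qquad(1\leq b\leq N),
\]
each of which has a left and a right \emph{half}, and of the following \emph{auxiliary letters}:
\begin{itemize}
\item the two \emph{switches} $K_\alpha=\varphi_\alpha(k(1+Y^{-3}z))Y^{Z'_\alpha}$ and $K_\beta=\varphi_\beta(k(1))Y^{Z'_\beta}$;
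\item the identity;
\item the \emph{extra letters} $Y^{A_\alpha+A_\beta}g$, where $g$ ranges over an arbitrary finite subset $F_0$ of $\GL(V)$ that lies within distance $1/Y$ of the identity.
\end{itemize}
The extra letters will provide Zariski density.

Let $W$ be a word in this alphabet. Delete its identity letters and write the rest around a circle. A \emph{run} is a maximal string of consecutive letters $T_b$, or of consecutive letters $S_b$. If the whole circle is one run, we cut it anywhere. Around an occurrence of $K_\alpha$, the word reads
\[
T_{b_r}\cdots T_{b_1}\,K_\alpha\,S_{b'_1}\cdots S_{b'_s}
\]
with $r,s\geq0$ maximal. Let $j\leq\min(r,s)$ be the largest integer such that $b'_i=b_i+e_i$ for all $i\leq j$. For each $i\leq j$, we draw a \emph{link of index $i$} from the right half of $T_{b_i}$ to the left half of $S_{b'_i}$. We do the same around each occurrence of $K_\beta$, exchanging $T$ and $S$ and using the condition $b'_i=b_i$.

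Let $D(W)$ be the number of halves that carry no link, and let $J(W)$ be the number of auxiliary letters, identities included. Finally put $h=\chi(Z_\alpha+Z_\beta)\geq0$. The main result of this section is the following.

\begin{proposition}\label{prop.radius}
There is $C\geq1$, depending only on the data of \S\ref{subsec.setting}, such that for every $N$ and all $Y\geq Y_0(N)$, every word $W$ of length $n$ satisfies
\[
\tfrac12D(W)-CJ(W)\leq\log_Y\rho(W)-nh\leq C\big(D(W)+J(W)\big).
\]
\end{proposition}

\subsection{Two lemmas}
The first lemma describes the cancellation around one switch.

\begin{lemma}\label{lemma.sl2}
Let $M=p_{b_r}\cdots p_{b_1}k(1+Y^{-3}z)q_{b'_1}\cdots q_{b'_s}$ with $r,s\geq0$. Let $j$ be as above, and put $m=r+s-2j$. For $Y$ large in terms of $N$, we have $M=u^-(y)\delta(t)u^+(x)$, where each of $x,y$ is either $o(1)$ or $1+o(1)$, and
\[
\tfrac12Y^{\max(m,1)}\leq|t|\leq Y^{2m+2}.
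\]
\end{lemma}

\begin{proof}
Direct multiplication gives
\[
u^+(x)k(w)=k(w+x),\quad k(w)u^-(x)=k(w-xY^{-2}),\quad\delta(Y^2)k(w)\delta(Y^2)=k(Y^4w).
\]
It follows that
\[
p_b\,k(1+Y^{-3}z)\,q_{b'}=k(1+Y^{-3}z'),\qquad z'=Y^4(z+b-b').
\]
If $b'=b+e_1$, then $z'$ encodes the shifted sequence $(e_{i+1})_{i\geq1}$. Applying this $j$ times, we reduce to the case $j=0$, where $m=r+s$.

For $r,s\geq1$ we have
\begin{equation}\label{eq.parts}
\begin{aligned}
p_{b_r}\cdots p_{b_1}&=\delta(Y^2)^r\,u^+\big(x_{b_1}+O(Y^{-4})\big),\\
q_{b'_1}\cdots q_{b'_s}&=u^-\big(x'_{b'_1}+O(Y^{-4})\big)\,\delta(Y^2)^s.
\end{aligned}
\end{equation}
Hence $M=\delta(Y^2)^rk(w)\delta(Y^2)^s$, where
\[
w=\begin{cases}1+o(1)&\text{if }r=0,\\-Y^{-2}(1+o(1))&\text{if }r\geq1\text{ and }s=0,\\Y^{-3}(e_1+b_1-b'_1+o(1))&\text{if }r,s\geq1.\end{cases}
\]
In the third case, $e_1+b_1-b_1'$ is a non-zero integer of absolute value at most $N$, because $j=0$. Thus $w\neq0$, and
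\[
M=u^-\big(Y^{-4r}/w\big)\,\delta\big(Y^{2r+2s+1}w\big)\,u^+\big(-Y^{-2-4s}/w\big).
\]
In the three cases, $(y,x)$ is respectively $(1,0)$, $(0,1)$ and $(0,0)$ up to $o(1)$. The number $|t|$ is respectively $Y^{2s+1}$, $Y^{2r-1}$ and $Y^{2r+2s-2}$, up to a factor between $1/2$ and $N+1$. The lemma follows.
\end{proof}

The second lemma is a standard estimate for products of nearly rank-one maps.

\begin{lemma}\label{lemma.rankone}
Let $\mathcal V\subset V$ and $\mathcal F\subset V^*$ be finite sets. There are $\epsilon>0$ and $C_1\geq1$ with the following property. Suppose that $\|B_i-v_i\otimes f_i\|\leq\epsilon$ for $i\in\Z/m\Z$, where $B_i\in\End(V)$, $v_i\in\mathcal V$, $f_i\in\mathcal F$ and $f_i(v_{i+1})\neq0$. Then $C_1^{-m}\leq\rho(B_1\cdots B_m)\leq C_1^m$.
\end{lemma}

\begin{proof}
The upper bound holds because the $B_i$ are bounded. Choose $r,c>0$ such that $|f(w)|\geq c$ whenever $f\in\mathcal F$, $v\in\mathcal V$, $f(v)\neq0$ and $\|w-v\|\leq r$. If $\epsilon$ is small and $\|w-v_{i+1}\|\leq r$, then $B_iw=f_i(w)w'$ with $\|w'-v_i\|\leq r$. By induction, $(B_1\cdots B_m)^kv_1=\tau w$ with $|\tau|\geq c^{mk}$ and $|f_m(w)|\geq c$. Letting $k\to\infty$ gives $\rho(B_1\cdots B_m)\geq c^m$.
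\end{proof}

\subsection{Proof of Proposition \ref{prop.radius}}
Write $D=D(W)$ and $J=J(W)$. We may assume that $W$ contains a letter other than the identity.

\smallskip
\noindent\emph{Step 1: decomposition into blocks.}
By \eqref{eq.commute}, each run is the product of its \emph{left part}, made of its left halves in their given order, and of its \emph{right part}, made of its right halves. The left and right parts of a $T$-run have types $\beta$ and $\alpha$, and those of an $S$-run have types $\alpha$ and $\beta$. A part of type $\gamma$ is \emph{attached} if it is adjacent to a switch $K_\gamma$, and \emph{loose} otherwise. The \emph{core} of a switch is its product with the parts attached to it. We cut the circle into \emph{blocks} of three kinds:
\begin{itemize}
\item an extra letter;
\item a run whose two parts are loose;
\item a core, extended on either side by the loose part, if any, of a run whose other part lies in the core.
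\end{itemize}
The product of the blocks is conjugate to $W$. Each block contains an auxiliary letter or a half without a link, so there are at most $D+J$ blocks.

\smallskip
\noindent\emph{Step 2: each block is nearly of rank one.}
The core of a switch $K_\alpha$ is $\varphi_\alpha(M)Y^{(r+s)Z_\alpha+Z'_\alpha}$, with $M$ as in Lemma \ref{lemma.sl2}. It therefore equals $u_\alpha^-(y)\varphi_\alpha(\pm1)\exp(X)u^+_\alpha(x)$, where
\begin{equation}\label{eq.X}
X=(\ln|t|)\,\alpha^\vee+(\ln Y)\big((r+s)Z_\alpha+Z'_\alpha\big).
\end{equation}
We have $\alpha(X)=2\ln|t|\geq\ln Y$. For a simple root $\gamma\neq\alpha$, we have $\gamma(\alpha^\vee)\leq0$ and $\gamma(Z_\alpha)\geq-2\gamma(\alpha^\vee)$, and the upper bound on $|t|$ gives
\[
\gamma(X)/\ln Y\geq(2r+2s+2)\gamma(\alpha^\vee)+(r+s)\gamma(Z_\alpha)+\gamma(Z'_\alpha)\geq2.
\]
The case of $K_\beta$ is the same, with $e=0$.

By \eqref{eq.parts}, a left part of type $\gamma$ and length $r$ equals $u_\gamma^-(-1+o(1))Y^{rA_\gamma}$, and a right part equals $Y^{rA_\gamma}u_\gamma^+(-1+o(1))$. Recall that $Y^{A_\beta}$ commutes with $u_\alpha^\pm$ and that $Y^{A_\alpha}$ commutes with $u^\pm_\beta$. So each block $B$ has the form
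\[
B=(n_B^-+o(1))\,\varepsilon_B\exp(X_B)\,(n_B^++o(1)),
\]
where $\varepsilon_B\in\{1,\varphi_\alpha(-1),\varphi_\beta(-1)\}$ and $\gamma(X_B)\geq\ln Y$ for all $\gamma\in\Pi$. Here $n_B^-$ is a product of $u_\alpha^-(y_\alpha)$ and $u_\beta^-(y_\beta)$ in some order, and $n_B^+$ is a product of $u_\alpha^+(x_\alpha)$ and $u_\beta^+(x_\beta)$ in some order. The four parameters belong to $\{-1,0,1\}$ and obey two rules:
\begin{itemize}
\item $y_\gamma=-1$ only if $B$ begins with a loose left part of type $\gamma$, and $x_\gamma=-1$ only if $B$ ends with a loose right part of type $\gamma$;
\item $y_\gamma=1$ or $x_\gamma=1$ only if $B$ contains $K_\gamma$.
\end{itemize}
The element $\varepsilon_B$ centralizes $\fa$, so it sends $v_0$ to $\pm v_0$. By (V1),
\begin{equation}\label{eq.block}
\pm e^{-\chi(X_B)}B=(n_B^-v_0)\otimes(f_0n_B^+)+o(1).
\end{equation}
The vectors and forms on the right range over finite sets that do not depend on $N$, $e$ or $Y$.

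\smallskip
\noindent\emph{Step 3: consecutive blocks are transverse.}
Let $B'$ be the block that follows $B$ on the circle. We claim that
\begin{equation}\label{eq.signs}
x_\gamma(B)\,y_\gamma(B')\geq0\qquad\text{for }\gamma\in\{\alpha,\beta\}.
\end{equation}
Take $\gamma=\alpha$, the other case being symmetric. If the circle is a single run, no parameter equals $1$ and there is nothing to prove. Otherwise, suppose that $x_\alpha(B)=-1$. Then $B$ ends with the loose right part of a $T$-run, so the next letter is neither a $T_b$ nor $K_\alpha$. A block that contains $K_\alpha$ begins with $K_\alpha$ or with a part of a $T$-run. Hence $B'$ does not contain $K_\alpha$, and $y_\alpha(B')\neq1$. Similarly, if $y_\alpha(B')=-1$, then $B'$ begins with the loose left part of an $S$-run, the preceding letter is neither an $S_b$ nor $K_\alpha$, and $x_\alpha(B)\neq1$. This proves \eqref{eq.signs}.

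For $xy\geq0$ we have
\[
u^+(x)u^-(y)=u^-\Big(\frac y{1+xy}\Big)\,\delta(1+xy)\,u^+\Big(\frac x{1+xy}\Big).
\]
Moreover $u^+_\gamma$ commutes with $u^-_{\gamma'}$ for $\gamma\neq\gamma'$, and conjugation by $\exp(\fa)$ preserves the signs of the parameters. By \eqref{eq.signs}, we can therefore rewrite $n_B^+n_{B'}^-$ as a product of elements $u_\gamma^-$, followed by an element of $\exp(\fa)$, followed by elements $u^+_\gamma$. In particular $f_0(n_B^+n_{B'}^-v_0)>0$.

\smallskip
\noindent\emph{Step 4: conclusion.}
For $Y$ large, \eqref{eq.block} and Lemma \ref{lemma.rankone} give
\begin{equation}\label{eq.sum}
\Big|\log_Y\rho(W)-\sum_B\frac{\chi(X_B)}{\ln Y}\Big|\leq(D+J)\log_YC_1\leq\tfrac14(D+J).
\end{equation}
We evaluate the sum using \eqref{eq.X} and $A_\gamma=Z_\gamma+2\gamma^\vee$. The vectors $Z_\alpha$ and $Z_\beta$ contribute $h$ for each of the $n-J$ labelled letters. The remaining contributions are as follows.
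\begin{itemize}
\item Each half in a loose part of type $\gamma$ contributes $2\chi(\gamma^\vee)$.
\item The core of $K_\gamma$ contributes $\chi(\gamma^\vee)\log_Y|t|+\chi(Z'_\gamma)$. If it contains $m$ halves without a link, then $\max(m,1)-\log_Y2\leq\log_Y|t|\leq2m+2$.
\item Each extra letter contributes $\chi(A_\alpha+A_\beta)\geq0$.
\end{itemize}
By (V2), their total lies between $D-J$ and $C_2(D+J)$, where $C_2$ depends only on the data of \S\ref{subsec.setting}. Together with \eqref{eq.sum}, this proves the proposition. \qed

\section{Failure of the large deviation principle}\label{sec.failure}

We keep the notation of Section \ref{sec.words}. Let $C$ be given by Proposition \ref{prop.radius}. Fix $N>e^{64C}$ and then $Y\geq Y_0(N)$. Give the auxiliary letters positive weights with total mass $\eta=N^{-C-1}$, and give each labelled letter the weight $(1-\eta)/2N$. Let $R_n$ be the product of $n$ independent letters, and set
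\[
\xi_n=\frac1n\log_Y\rho(R_n),\qquad\zeta(n)=\#\{j\leq n:e_j=0\}.
\]
The two theorems will follow from the next estimates.

\begin{proposition}\label{prop.prob}
There is $c_0>0$ such that the following hold for all $n\geq4$.
\begin{enumerate}
\item For every $x\in\R$,
\[
\p(\xi_n\leq h+x)\leq6^nN^{-n}\min\big\{N^{xn+\zeta(n)},\,N^{\max(x,1/2)n}\big\}.
\]
\item If $m\geq0$ and $e_j=0$ for all $m<j\leq n$, then
\[
\p\big(\xi_n\leq h+C(2m+3)/n\big)\geq c_0\,6^{-n}N^{-n/2}.
\]
\end{enumerate}
\end{proposition}

\subsection{Counting words}
The links of a word $W$ form a graph on its labelled letters. Each letter has at most one link going to the right and at most one coming from the left. The components are therefore paths and cycles, and the number of paths is $D(W)/2$. Let $c(W)$ be the total number of components.

\begin{lemma}\label{lemma.cycles}
Every word $W$ of length $n$ satisfies
\[
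c(W)\leq\tfrac12D(W)+\zeta(n)\qquad\text{and}\qquad c(W)\leq\tfrac12\max\{D(W),n\}.
\]
\end{lemma}

\begin{proof}
Both bounds are clear if there is no cycle, so assume that there is one. A link goes from a run to the next run on the right, across one switch. Hence every cycle goes all the way around the circle. It visits every run and crosses every switch, and both $K_\alpha$ and $K_\beta$ occur.

Fix an occurrence of $K_\alpha$. Along a link of index $i$ across a switch $K_\alpha$, the label increases by $e_i\geq0$. Along a link across $K_\beta$ it does not change. The increments along a cycle sum to zero, so the cycle crosses our switch by a link of index $i$ with $e_i=0$. Distinct cycles use distinct links, so there are at most $\zeta(n)$ cycles.

For the second bound, note that each run contains a letter with two links. The links at a switch have consecutive indices starting from $1$. So in that run, the letters to the left of this letter have a link on their left half, and those to its right have one on their right half. No letter is isolated, and $c(W)\leq n/2$.
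\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.prob}]
(1) Put $\theta=\min\{xn+\zeta(n),\max(x,1/2)n\}$. If $\log_Y\rho(W)\leq(h+x)n$, then $D(W)/2\leq xn+CJ(W)$ by Proposition \ref{prop.radius}. Lemma \ref{lemma.cycles} then gives $c(W)\leq\theta+CJ(W)$.

Record for each position whether its letter is a $T_b$, an $S_b$ or auxiliary, and whether a link leaves it to the right. There are at most $6^n$ records. Fix one, with $J$ auxiliary positions. A choice of the auxiliary letters determines the graph of links, and one label per component then determines the word. Each labelled letter has weight at most $1/N$. Summing over the auxiliary letters, we see that the words with this record and with $\log_Y\rho(W)\leq(h+x)n$ have total probability at most
\[
\eta^JN^{-(n-J)}N^{\theta+CJ}=N^{\theta-n}.
\]

(2) Let $L=\lfloor n/2\rfloor-1$. For $b_1,\ldots,b_L\in\{1,\ldots,N-1\}$, consider
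\[
W=T_{b_L}\cdots T_{b_1}\,K_\alpha\,S_{b_1+e_1}\cdots S_{b_L+e_L}\,K_\beta,
\]
followed by one identity letter if $n$ is odd. There are $L$ links across $K_\alpha$. Across $K_\beta$, the letter $S_{b_i+e_i}$ faces $T_{b_i}$, successively for $i=L,L-1,\ldots$, so there are at least $L-m$ links. Thus $D(W)\leq2m$ and $J(W)\leq3$, and Proposition \ref{prop.radius} gives $\log_Y\rho(W)\leq nh+C(2m+3)$. For some $c_0>0$, these words have total probability at least
\[
c_0(N/2)^L(4N)^{-2L}=c_0(32N)^{-L}\geq c_0\,6^{-n}N^{-n/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm.radius} and \ref{thm.dichotomy}}
We first choose the group and the set $F_0$.

For Theorem \ref{thm.radius}, take $H=\SL_2(\R)\times\SL_2(\R)$ and $V=\R^d$ as in \S\ref{subsec.setting}. Let $F_0$ consist of the identity and of the elementary matrices $1+E_{ij}/M$, $i\neq j$, for a large integer $M$. Here $Z_\alpha=Z_\beta=0$, $Z'_\alpha=\beta^\vee$ and $Z'_\beta=\alpha^\vee$. So all letters belong to $\SL_d(\Q)$ when $e=0$. Put $Z_n=\frac1n\ln\rho(R_n)$.

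For Theorem \ref{thm.dichotomy}, let $G$ have rank at least two, and take $H=G$ and $V=V_G$. Let $F_0\subset G$ consist of the identity and of the elements $\exp(U)$ and $\exp(\sqrt2\,U)$, where $U$ runs over a basis of the Lie algebra made of small vectors. We regard the letters as elements of $G$, and put $Z_n=\frac1n\lambda(R_n)$.

In both cases $F_0$ contains the identity and generates a Zariski-dense subgroup. The Zariski closure of a semigroup of invertible matrices is a group, so the law of one letter is Zariski-dense. It has finite support and an atom at the identity. Moreover $\xi_n=\xi(Z_n)$ for a linear form $\xi$; in the second case this is \eqref{eq.chi}. It remains to choose $e$.

\smallskip
\noindent\emph{The measure $\mu$.}
For $(i-1)!<j\leq i!$, put $e_j=0$ if $i$ is odd and $e_j=1$ if $i$ is even. Put also $e_1=0$. Suppose that $\mathcal N$ has ratios bounded by $\Lambda$. For every large $i$ there is $n(i)\in\mathcal N$ with $i!/\Lambda\leq n(i)\leq i!$, and then $(i-1)!=o(n(i))$. For odd $i$, apply Proposition \ref{prop.prob}(2) with $m=(i-1)!$. This gives
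\[
\limsup_{n\in\mathcal N}\frac1n\ln\p\big(\xi_n\leq h+\tfrac18\big)\geq-\ln6-\tfrac12\ln N.
\]
For even $i$ we have $\zeta(n(i))\leq(i-1)!$, and Proposition \ref{prop.prob}(1) gives
\[
\liminf_{n\in\mathcal N}\frac1n\ln\p\big(\xi_n<h+\tfrac14\big)\leq\ln6-\tfrac34\ln N.
\]
Since $N>36^4$, these bounds contradict \eqref{eq.test}. So $(Z_n)$ satisfies no LDP along $\mathcal N$.

\smallskip
\noindent\emph{The measure $\mu'$.}
Take $e=0$, and suppose that $(Z_n)$ satisfies an LDP along an infinite set with a convex rate function $I$. Note that $\ln6<2$. By Proposition \ref{prop.prob}(2) with $m=0$ and the upper bound in \eqref{eq.ldp}, there is a point $w_0$ with
\[
\xi(w_0)\leq h+\tfrac18,\qquad I(w_0)\leq\tfrac12\ln N+2.
\]
We always have $D+J\leq2n$, so $\xi_n\leq h+2C$. Hence there is a point $w_1$ with $\xi(w_1)\leq h+2C$ and $I(w_1)\leq1$. On the other hand, Proposition \ref{prop.prob}(1) with $x=1/2$ and the lower bound in \eqref{eq.ldp} show that
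\[
I(w)\geq\tfrac12\ln N-2\qquad\text{whenever }\xi(w)<h+\tfrac12.
\]
Let $\tau=1/(8C)$ and $w=(1-\tau)w_0+\tau w_1$. Then $\xi(w)\leq h+3/8$, and convexity gives
\[
\tfrac12\ln N-2\leq I(w)\leq\tfrac12(1-\tau)\ln N+2.
\]
Thus $\ln N\leq64C$, contrary to the choice of $N$.

\smallskip
This proves Theorem \ref{thm.radius} and the last sentence of Theorem \ref{thm.dichotomy}, and hence (c)$\Rightarrow$(a). The implication (b)$\Rightarrow$(c) is trivial. For (a)$\Rightarrow$(b), we quote the following result of \cite{BMSS}. For a non-elementary, boundedly supported random walk on a countable group of isometries of a geodesic Gromov-hyperbolic space, the translation length and the displacement, divided by $n$, satisfy LDPs with the same rate function. In rank one the symmetric space of $G$ is hyperbolic, Zariski-dense measures are non-elementary, and $\lambda$ and $\kappa$ are the translation length and the displacement. \qed

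\begin{remark}[Negative moments]\label{rk.moments}
Let $s=\ln N/\ln Y$, so that $\rho(R_n)^{-s}=N^{-n\xi_n}$. The variables $\xi_n$ are uniformly bounded. Summing Proposition \ref{prop.prob}(1) over $O(n)$ values of $x\in\frac1n\Z$, we get
\[
\E[\rho(R_n)^{-s}]\leq O(n)\,6^nN^{-(h+1)n+\zeta(n)}.
\]
For the measure $\mu$, we have $\zeta(n)=o(n)$ along $n=i!$ with $i$ even. Along $n=i!$ with $i$ odd, Proposition \ref{prop.prob}(2) bounds the same expectation from below by $6^{-n}N^{-(h+1/2)n-o(n)}$. Hence $\frac1n\ln\E[\rho(R_n)^{-s}]$ does not converge.
\end{remark}

\section{Large deviations of small cost}\label{sec.local}

In this section $\mu$ and $G$ are as in Theorem \ref{thm.local}. Norms, traces and spectral radii are taken in the representation $V_G$ of \S\ref{subsec.setting}, and $\fa$ carries a Euclidean norm invariant under the Weyl group. For each $\gamma\in\Pi$ we have $\chi_\gamma(\kappa(g)-\lambda(g))\geq0$, because a norm dominates a spectral radius. These numbers sum to $\ln(\|g\|/\rho(g))$, and the $\chi_\gamma$ form a basis of $\fa^*$. Consequently
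\begin{equation}\label{eq.trace}
\|\kappa(g)-\lambda(g)\|\leq C_G\ln\frac{\|g\|}{\rho(g)}\leq C_G\ln\frac{(\dim V_G)\|g\|}{|\tr g|}.
\end{equation}

We use two classical facts, due to Guivarc'h--Raugi, Goldsheid--Margulis and Le Page (see \cite[Chapters 10 and 13]{BQ}). The almost sure limit $\sigma_\mu$ of $\frac1n\kappa(R_n)$ lies in the interior of $\fa^+$. Moreover, for every $\epsilon>0$ there is $b>0$ such that, for all large $k$,
\begin{equation}\label{eq.lepage}
\p(\|\kappa(R_k)-k\sigma_\mu\|>\epsilon k)\leq e^{-bk}.
\end{equation}

\subsection{Finding a good cut}

\begin{proof}[Proof of \eqref{eq.cut}]
Put $a=\frac12\min_{\gamma\in\Pi}\gamma(\sigma_\mu)>0$. Fix $\epsilon>0$ such that $6\epsilon\|\chi\|<a$ and $2\epsilon\|\gamma\|<a$ for all $\gamma\in\Pi$, and let $b$ be given by \eqref{eq.lepage}. Let $L$ be a large integer, depending only on $\mu$. We may assume that $n\geq2L$, and we read indices modulo $n$.

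An arc $(i,i+1,\ldots,i+k-1)$ is \emph{bad} if $L\leq k\leq n$ and
\[
\|\kappa(X_i\cdots X_{i+k-1})-k\sigma_\mu\|>\epsilon k.
\]
Suppose that the bad arcs cover $\Z/n\Z$. Choosing them greedily by decreasing length, we obtain disjoint bad arcs of total length at least $n/3$. By independence and \eqref{eq.lepage}, a given family of this kind consists of bad arcs with probability at most $e^{-bn/3}$. Such a family is determined by its two sets of endpoints, each of size at most $n/L$. For $L$ large there are at most $e^{bn/6}$ families. So with probability at least $1-e^{-bn/6}$, some index $t$ lies in no bad arc. We show that $\|\kappa(R_n^{(t)})-\lambda(R_n)\|$ is then bounded.

Let $F_k=X_t\cdots X_{t+k-1}$ and $P_k=X_{t-k}\cdots X_{t-1}$, so that $F_n=P_n=R_n^{(t)}$. The arcs that define $F_k$, $P_kX_t$ and $P_LF_L$ contain $t$. The support of $\mu$ is compact, so for $L$ large and $L\leq k\leq n$, the vectors $\kappa(F_k)$ and $\kappa(P_k)$ are within $2\epsilon k$ of $k\sigma_\mu$. Also $\kappa(P_LF_L)$ is within $2\epsilon L$ of $2L\sigma_\mu$. It follows that
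\begin{equation}\label{eq.junction}
\|P_LF_L\|\geq e^{-6\epsilon\|\chi\|L}\|P_L\|\|F_L\|,
\end{equation}
and that the ratio of the second to the first singular value of $F_k$ and of $P_k$ is at most $e^{-ak}$. We can thus write
\[
F_k/\|F_k\|=v_k\otimes f'_k+O(e^{-ak}),\qquad P_k/\|P_k\|=v'_k\otimes f_k+O(e^{-ak})
\]
with unit vectors and unit forms. The implied constants here and below do not depend on $L$.

We have $F_{k+1}=F_kX_{t+k}$ and $P_{k+1}=X_{t-k-1}P_k$, where the new factors and their inverses are bounded. With a suitable choice of signs, this gives $v_{k+1}=v_k+O(e^{-ak})$ and $f_{k+1}=f_k+O(e^{-ak})$. As $F_n=P_n$, we also have $f'_n=\pm f_n+O(e^{-an})$. Summing over $k$ and using \eqref{eq.junction}, we obtain
\begin{align*}
\frac{|\tr F_n|}{\|F_n\|}&\geq|f_L(v_L)|-O(e^{-aL})\\
&\geq\frac{\|P_LF_L\|}{\|P_L\|\|F_L\|}-O(e^{-aL})\geq e^{-6\epsilon\|\chi\|L}-O(e^{-aL}).
\end{align*}
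For $L$ large, the right-hand side is a positive constant. Now \eqref{eq.trace} applies, and $\lambda(F_n)=\lambda(R_n)$.
\end{proof}

\subsection{The large deviation bounds}
For the lower bound we need a form of the lemma of Abels--Margulis--Soifer \cite{AMS} in which all the correcting words have the same length.

\begin{lemma}\label{lemma.ams}
There are $k\geq1$ and $C'>0$ such that $\p(\|\lambda(gR_k)-\kappa(g)\|\leq C')\geq1/C'$ for every $g\in G$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the support of $\mu$ and fix $s\in\Sigma$. The sets $s^{-k}\Sigma^k$ increase with $k$. Let $\mathcal Z$ be the Zariski closure of their union in the complexification of $G$. For $g\in\Sigma$ we have $s^{-1}\mathcal Zg\subseteq\mathcal Z$, and equality holds because the Zariski topology is Noetherian. Hence $\mathcal Zg=s\mathcal Z=\mathcal Zs$. The stabilizer of $\mathcal Z$ under right multiplication is therefore an algebraic subgroup that contains $\Sigma s^{-1}$ and is normalized by $s$. By Zariski density it is normal with abelian quotient, so it is the whole group. Thus $\mathcal Z$ is the whole group too.

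The representation $V_G$ is absolutely irreducible, since its highest weight has multiplicity one. So for every $A\in\End(V_G)$ of norm one, the function $f\mapsto\tr(As^{-k}f)$ does not vanish identically on $\Sigma^k$ once $k$ is large enough. By compactness of the unit sphere, one value of $k$ works for all $A$. Compactness also gives $c_1>0$ and finitely many open sets meeting $\Sigma^k$ such that, for each $A$, we have $|\tr(As^{-k}f)|\geq c_1$ for all $f$ in one of these sets. Each of them has positive probability under the law of $R_k$. Take $A=gs^k/\|gs^k\|$. The lemma follows from \eqref{eq.trace}, since $\kappa(gf)-\kappa(g)$ is bounded for $f\in\Sigma^k$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.local}]
Let $x\in\inte B$, and let $O$ be a small open ball around $x$. For large $n$, Lemma \ref{lemma.ams} gives
\[
p_n\geq\frac1{C'}\,\p\Big(\frac{\kappa(R_{n-k})}{n-k}\in O\Big).
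\]
The lower bound now follows from the LDP for the Cartan projection.

For the upper bound, let $B_\epsilon$ be the closed $\epsilon$-neighbourhood of $B$. Each $R_n^{(t)}$ has the law of $R_n$, so \eqref{eq.cut} gives, for large $n$,
\[
p_n\leq n\,\p\Big(\frac{\kappa(R_n)}n\in B_\epsilon\Big)+Ce^{-cn}.
\]
Hence $\limsup\frac1n\ln p_n\leq-\min\{c,\inf_{B_\epsilon}I_\mu\}$. Since $I_\mu$ has compact sublevel sets, $\inf_{B_\epsilon}I_\mu$ tends to $\inf_{\overline B}I_\mu$ as $\epsilon\to0$. This completes the proof of Theorem \ref{thm.local}.
\end{proof}

\end{document}
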